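# PID control of mechanical systems with Coulomb friction: stability and sharp convergence rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that linear PID control regulates fully actuated mechanical systems with set-valued Coulomb friction, for any number of degrees of freedom. A matrix Routh–Hurwitz condition gives local asymptotic stability of the set of equilibria. For linear plants it gives global input-to-state stability with respect to the rate of change of the load, and it is necessary when all axes share one integral time. For robot manipulators, high gains give semiglobal regulation. No gain condition depends on the friction. The error decays like $t^{-1/2}$ in general and like $t^{-1}$ for joint-wise friction, and both exponents are optimal.

**Keywords:** PID control, Coulomb friction, robot manipulators, differential inclusions, input-to-state stability.

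## 1. Introduction

Integral action is added to positioning loops to remove the offset caused by unknown loads and dry friction. For manipulators without dry friction, stability of the resulting PID loop is classical, both locally [2] and semiglobally [1]. Dry friction changes the problem. The equilibria form a continuum, and the mechanism may stick for arbitrarily long times while the integrator builds up.

For a single point mass, Armstrong and Amin [3] excluded stick-slip limit cycles. Bisoffi, Da Lio, Teel and Zaccarian [7] then proved global asymptotic stability under the Routh–Hurwitz condition. The convergence is in general not exponential [7, 12, 13].

These results concern one axis with constant mass. To our knowledge, it has remained open whether unmodified PID control regulates a mechanism with coupled axes and Coulomb friction, such as a robot arm. We also know of no proved upper bound on the rate of convergence, even for one axis.

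We answer both questions. Regulation holds for every Coulomb law with a fixed convex set of admissible forces, with gains that can be chosen without knowing this set. The rate depends on the shape of the set: it is $t^{-1}$ for polytopes, but can be as slow as $t^{-1/2}$ for isotropic friction in the plane. We also show that, for coupled axes, stability of the frictionless loop is no longer sufficient.

The proof uses a discontinuous Lyapunov function that dissipates only in the velocity and the acceleration. We combine a bound on this function with a uniform bound on the time it needs to reach a lower level. This is the superposition scheme of Sontag and Wang [14], applied to the values of a partially dissipating functional as in [10]. All the steps we need are proved below.

Section 2 contains the model and the main results. Section 3 compares them with the literature and shows in which sense they are optimal. Section 4 develops the tools, and Sections 5 and 6 prove the two main theorems.

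*Notation.* We write $|\cdot|$ for the Euclidean norm and the induced matrix norm, and $\|u\|$ for the essential supremum of $|u|$. For symmetric matrices, $A\succ B$ means that $A-B$ is positive definite. We set $|y|_A^2:=y^\top Ay$. The relation $\alpha\asymp\beta$ means that $\alpha/\beta$ lies between two positive constants.

## 2. Preliminaries and main results

### 2.1. Mechanical systems with dry friction

We study the system
$$M(q)\ddot q+h(q,\dot q)+f=\tau+w(t),\qquad f\in\Phi(\dot q),\tag{1}$$
where $q\in\mathbb R^n$, $\tau$ is the control and $w$ is an unknown, locally Lipschitz load.

**Assumption 1.** The maps $M$ and $h$ are $C^1$, $M(q)$ is symmetric, and $\underline m I\preceq M(q)\preceq\overline m I$ for all $q$, with $\underline m>0$.

The term $h$ collects Coriolis, gravitational and viscous forces. It may also contain a $C^1$ velocity-weakening (Stribeck) correction of the friction.

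**Assumption 2.** There is a compact convex set $\mathcal F\subset\mathbb R^n$ containing $0$, called the *friction set*, such that
$$\Phi(v)=\{f\in\mathcal F:\ f\cdot v\ge g\cdot v\ \text{ for all } g\in\mathcal F\}.$$

Thus $f\in\Phi(v)$ if and only if $f\in\mathcal F$ and $v$ lies in the normal cone of $\mathcal F$ at $f$. The map $\Phi$ is monotone and has a closed graph. A box $\prod_j[-F_j,F_j]$ gives joint-wise friction $f_j\in F_j\operatorname{Sgn}\dot q_j$, and a disc gives isotropic friction. We put $F:=\max_{g\in\mathcal F}|g|$.

Given a set point $q^*$, let $e:=q-q^*$ and $v:=\dot q$. The controller is
$$\tau=-K_pe-K_dv-Kz,\qquad \dot z=e,$$
with a symmetric integral gain $K\succ0$. Define
$$\sigma:=w-Kz-h(q^*,0),\qquad u:=\dot w,$$
$$H(e,v):=K_pe+K_dv+h(q^*+e,v)-h(q^*,0).$$
Writing $M$ for $M(q^*+e)$, the closed loop in the state $x=(e,v,\sigma)$ is
$$\dot e=v,\qquad M\dot v=\sigma-H(e,v)-f,\qquad \dot\sigma=-Ke+u,\qquad f\in\Phi(v).\tag{2}$$
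Solutions are locally absolutely continuous and satisfy (2) almost everywhere. They exist and are unique by Lemma 4.1. For $u=0$, the equilibria form the set $\mathcal A:=\{0\}\times\{0\}\times\mathcal F$. We write $|x|_{\mathcal A}$ for the distance to it.

### 2.2. Definitions

**Definition 2.1 (Order, friction-independent constants).** The order $\ell=2$ is admissible for every friction set. The order $\ell=1$ is admissible if $\mathcal F$ is a polytope,
$$\mathcal F=\{g:\ \mathsf n_j\cdot g\le\beta_j,\ j=1,\dots,N\},\qquad|\mathsf n_j|=1 .$$
A constant is *friction-independent* if it does not depend on $\mathcal F$ when $\ell=2$, and depends on $\mathcal F$ only through the normals $\mathsf n_j$ when $\ell=1$.

For joint-wise friction, such constants do not depend on the levels $F_j$ for either order. For an admissible $\ell$, set
$$\gamma_\ell(\nu):=\nu+(F^\ell\nu^2)^{1/(\ell+2)} .$$
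We aim at the estimate
$$|x(t)|_{\mathcal A}\le C\Big(\mathrm e^{-ct}|x(0)|_{\mathcal A}+\min\{|x(0)|_{\mathcal A},\,Ft^{-1/\ell}\}+\gamma_\ell(\|u\|)\Big),\qquad t>0.\tag{3}$$
For constant loads, (3) gives Lyapunov stability of $\mathcal A$ and $|e(t)|=O(t^{-1/\ell})$. If it holds for all initial states and bounded inputs, then (2) is input-to-state stable (ISS) with respect to $\mathcal A$.

### 2.3. Main results

Let $P:=\partial_eH$ and $D:=\partial_vH$. Denote by $M_0,P_0,D_0$ the values of $M,P,D$ at $e=v=0$. For a manipulator with potential $U$ and viscous friction matrix $B$, one has $P_0=K_p+\nabla^2U(q^*)$ and $D_0=K_d+B$.

**Theorem 2.2 (Matrix Routh–Hurwitz criterion).** *Let Assumptions 1 and 2 hold, and let $\ell$ be admissible. Suppose that $P_0$ and $D_0$ are symmetric and that*
$$D_0\succ\varepsilon M_0\quad\text{and}\quad\varepsilon P_0\succ K\qquad\text{for some }\varepsilon>0.\tag{4}$$
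*Then there are friction-independent $C,c,\delta>0$ such that every solution with $|x(0)|_{\mathcal A}+\gamma_\ell(\|u\|)<\delta$ exists on $[0,\infty)$ and satisfies (3). If $M$ is constant and $h$ is affine, one may take $\delta=\infty$.*

**Theorem 2.3 (Semiglobal regulation).** *Let Assumption 1 hold. Let $(K_p,K_d,K)=\kappa(\bar K_p,\bar K_d,\bar K)$, with fixed symmetric positive definite matrices $\bar K_p,\bar K_d,\bar K$. For every $R>0$ there is $\kappa_0$ with the following property.*

*Let $\kappa\ge\kappa_0$ and $|q^*|\le R$, let $w$ be constant with $|w|\le R$, and let $\mathcal F$ be any friction set. Then $\mathcal A$ is asymptotically stable. Every solution with $|e(0)|,|v(0)|,|z(0)|\le R$ exists on $[0,\infty)$ and satisfies (3) for each admissible $\ell$, with friction-independent constants.*

*If $M$ is constant and $h$ has a bounded derivative, then for all large $\kappa$ estimate (3) holds for all initial states and all bounded $u$.*

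## 3. Discussion

### 3.1. Relations to existing results

For a point mass, (4) is the Routh–Hurwitz condition, so Theorem 2.2 contains the global asymptotic stability result of [7]. In that case it adds the rate $t^{-1}$ and an ISS estimate with respect to the load rate. The ISS result of [7] concerns a different input, which inflates the friction graph.

The idea of minimizing a quadratic form over the admissible friction forces is taken from [7]. The proof there splits the motion into three affine modes, and uses an invariance principle and a second Lyapunov function. No such splitting is available for (1). We use instead the formal relations $\dot f\cdot\dot v\ge0$ and $\dot f\cdot v=0$. They correspond to the slope and Popov multipliers of absolute stability theory; see, e.g., [4]. The regularization that justifies them, and the smoothing argument in Lemma 4.4, are adapted from Brezis [8].

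The usual frictionless proof, based on a cross term $e^\top Mv$ as in [2], does not extend to (1). The derivative of that term contains $-e\cdot f$, which has no sign and is of first order in $e$. Reset controllers [5, 6] improve the settling of a single axis, but they modify the PID law.

Global regulation with scalar PID gains can fail for manipulators even without friction [15]. A semiglobal statement is therefore the natural goal in Theorem 2.3.

### 3.2. Necessity of the gain condition

**Proposition 3.1 (Necessity).** *Let $M$ be constant, $u=0$, and $H=P_0e+D_0v$ with $P_0,D_0$ symmetric. If $\mathcal A$ is locally asymptotically stable for every friction set, then for all $\xi\ne0$,*
$$\xi^\top P_0\xi>0,\qquad(\xi^\top D_0\xi)(\xi^\top P_0\xi)>(\xi^\top M\xi)(\xi^\top K\xi).\tag{5}$$
*If $P_0$ is a multiple of $K$, or $D_0$ is a multiple of $M$, then (5) implies (4). In these cases, (4) is necessary and sufficient for global asymptotic stability under all friction sets.*

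**Proof.** Take $\mathcal F=\{g\perp\xi:|g|\le1\}$, so that $\Phi(v)=\mathcal F$ for all $v\in\mathbb R\xi$. If (5) fails, the polynomial $\xi^\top(M\lambda^3+D_0\lambda^2+P_0\lambda+K)\xi$ has a root $\lambda\neq0$ with $\operatorname{Re}\lambda\ge0$.

Let $s(t)=b\operatorname{Re}\mathrm e^{\lambda t}$ with $b>0$, and put
$$x=(\dot s\xi,\ \ddot s\xi,\ -sK\xi),\qquad f=-(s^{(3)}M+\ddot sD_0+\dot sP_0+sK)\xi .$$
Then $f\perp\xi$. Hence $x$ solves (2) as long as $b|\mathrm e^{\lambda t}|$ stays below a fixed positive constant. Moreover, $|x(t)|_{\mathcal A}\asymp b|\mathrm e^{\lambda t}|$. As $b$ is arbitrarily small, this contradicts attractivity if $\operatorname{Re}\lambda=0$, and stability if $\operatorname{Re}\lambda>0$.

If $P_0=T_iK$, then (5) gives $T_i>0$ and $T_iD_0\succ M$. So (4) holds with $\varepsilon$ slightly above $1/T_i$. If $D_0=\beta M$, then (5) gives $\beta>0$ and $\beta P_0\succ K$. So (4) holds with $\varepsilon$ slightly below $\beta$. ∎

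For example, take $M=\operatorname{diag}(4,1)$, $K=\operatorname{diag}(1,4)$, $D_0=2I$ and $P_0=3I$. The frictionless loop consists of two exponentially stable axes, but (5) fails for $\xi=(1,1)$. Thus dry friction can destabilize a stable multivariable PID loop, which by [7] is impossible for $n=1$.

### 3.3. Examples

The two rates have an informal explanation. For small errors, $\sigma$ crosses $\mathcal F$ with velocity $-Ke$, and $e$ changes only when $\sigma$ meets the boundary. In a polytope, every crossing forces a substantial collision. In a disc, $\sigma$ can glide along the boundary and lose very little.

**Proposition 3.2 (Optimality of the rates).** *Let $u=0$.*

*(i) Let $n=2$, $M=I$, $H=pe+dv$ and $K=kI$, with $d,p,k>0$ and $dp>k$. Let $\mathcal F$ be the unit disc. For a nonempty open set of initial states, $|e(t)|\asymp t^{-1/2}$ as $t\to\infty$.*

*(ii) Let $n=1$, $M=1$, $H=6e+4v$, $K=4$ and $\mathcal F=[-1,1]$. There are solutions starting arbitrarily close to $\mathcal A$ with $\limsup_{t\to\infty}t|e(t)|\ge1/4$.*

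Condition (4) holds in both cases.

**Proof.** (i) Identify $\mathbb R^2$ with $\mathbb C$. While $v\ne0$, we have $f=v/|v|$. Introduce real coordinates by
$$v=\xi_1f,\qquad\sigma-pe=(1+\xi_2+i\xi_1\omega)f,\qquad e=(\xi_3-i\mu)f .$$
Then (2) becomes $\dot f=i\omega f$ together with
$$\dot\xi=A\xi+\begin{pmatrix}0\\ \xi_1\omega^2\\-\omega\mu\end{pmatrix},\qquad A=\begin{pmatrix}-d&1&0\\-p&0&-k\\1&0&0\end{pmatrix},$$
$$\dot\mu=\omega\xi_3,\qquad\xi_1\dot\omega=k\mu-\omega(1+2\xi_2-d\xi_1).$$
The characteristic polynomial of $A$ is $\lambda^3+d\lambda^2+p\lambda+k$, so $A$ is Hurwitz.

For $\mu>0$, substitute $\xi=\mu^2\big((k,dk,-p)^\top+\zeta\big)$ and $\omega=\mu(k+\chi)$. Uniformly for bounded $\zeta,\chi,\mu$, we obtain
$$\dot\zeta=A\zeta-(0,0,\chi)^\top+O(\mu^2),\qquad\xi_1\dot\chi=-\chi+O(\mu^2),\qquad\dot\mu=-\mu^3(k+\chi)(p-\zeta_3).$$
Choose a Lyapunov ellipsoid $\mathcal E$ for $A$ on which $|\zeta_1|\le k/2$ and $|\zeta_3|\le p/2$. Next choose $\chi_0\in(0,k/2)$ small, and then $\mu_0$ small.

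On the set $\{\zeta\in\mathcal E,\ |\chi|\le\chi_0,\ 0<\mu\le\mu_0\}$ we have $\xi_1>0$ and $-\dot\mu\asymp\mu^3$. The vector field points inward where $\zeta\in\partial\mathcal E$ or $|\chi|=\chi_0$. So this set is forward invariant, and in it $|e|\asymp\mu\asymp t^{-1/2}$.

(ii) Let $y:=\sigma-6e$, and start from $e=b>0$, $v=0$, $y=-1$. While $v<0$, the solution is
$$e=b(\mathrm e^{-2t}+2\mathrm e^{-t}\sin t),\qquad v=-2b\,\mathrm e^{-t}g(t),\qquad g(t):=\mathrm e^{-t}+\sin t-\cos t .$$
Since $g(t)=2\int_0^t\sin(t-s)\mathrm e^{-s}ds$, the function $g$ is positive on $(0,\pi]$. It is also positive on $[\pi,5\pi/4]$, and $g(3\pi/2)<0$. Its first positive zero $t_*$ therefore lies in $(5\pi/4,3\pi/2)$.

Hence $e(t_*)=-\lambda b$ and $y(t_*)=-1+\beta b$, where $\lambda\in(0,1)$ and $\beta\ge0$ do not depend on $b$. Let $\beta b\le1$. Then the mass sticks, with $\dot y=4\lambda b$, until $y=1$. This takes a time of at least $1/(4\lambda b)$.

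The state is now the mirror image of the initial one, with $b$ replaced by $\lambda b$. At the end $t_j$ of the $j$-th cycle, we thus have $|e(t_j)|=\lambda^jb$ and $t_j\ge1/(4\lambda^jb)$. ∎

## 4. A Lyapunov function built on the acceleration

### 4.1. Regularization

Let $\Pi$ be the projection onto $\mathcal F$. For $\lambda>0$, the *regularized system* is (2) with the Lipschitz law $f=\Pi(v/\lambda)$. The characterization of projections gives
$$f=\Pi(v/\lambda)\iff f\in\Phi(v-\lambda f).\tag{6}$$

**Lemma 4.1 (Well-posedness).** *For each initial state and input, (2) has a unique maximal solution. It can cease to exist only by becoming unbounded.*

*Let $x$ be a solution on $[s,t]$, and let $x^\lambda$ solve the regularized system with $x^\lambda(s)\to x(s)$ as $\lambda\to0$. Then $x^\lambda\to x$ uniformly on $[s,t]$, and $\dot v^\lambda\rightharpoonup\dot v$ in $L^2(s,t)$.*

**Proof.** Since $f$ is bounded, accelerations are bounded on compact intervals. For two solutions, monotonicity of $\Phi$ then gives $\dot E\le CE$, where
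$$E=|e_1-e_2|^2+|v_1-v_2|^2_{M(q^*+e_1)}+|\sigma_1-\sigma_2|^2 .$$
This proves uniqueness.

The regularized right-hand sides are locally bounded, uniformly in $\lambda$. So the $x^\lambda$ are equi-Lipschitz on an interval whose length depends only on bounds for the initial state and the input. Along a subsequence, $x^\lambda$ converges uniformly, while $\dot v^\lambda$ and $f^\lambda$ converge weakly in $L^2$.

The weak limit $f$ takes values in $\mathcal F$. By (6), $(f^\lambda-g)\cdot(v^\lambda-\lambda f^\lambda)\ge0$ for all $g\in\mathcal F$. This inequality passes to the limit, so $f\in\Phi(v)$ a.e. This proves local existence and the continuation property.

By uniqueness, the whole family converges. Finally, $[s,t]$ is covered by finitely many such intervals. ∎

### 4.2. The dissipation inequality

For $r\in(0,\infty]$, let $\mathcal O_r:=\{(e,v):|e|<r,\ |v|<r\}$. Write $\dot M:=\sum_jv_j\,\partial_jM(q^*+e)$.

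**Definition 4.2 (Dissipative loop).** The loop is *dissipative on* $\mathcal O_r$ if there are $\varepsilon,c_0>0$, $\Lambda\ge1$ and a symmetric matrix $S$ such that, everywhere on $\mathcal O_r$,
$$|\dot M|,\ |P|,\ |D|,\ |K|\le\Lambda,\qquad S-\varepsilon^2M-K/\varepsilon\succeq c_0I,\tag{7}$$
and, for all $a,y\in\mathbb R^n$,
$$\begin{aligned}\Delta(a,y):={}&a^\top(D+\tfrac12\dot M-\varepsilon M)a+a^\top(P+\varepsilon D^\top-S)y+y^\top(\varepsilon P-K)y\\ \ge{}& c_0(|a|^2+|y|^2).\end{aligned}\tag{8}$$

This property does not involve $\mathcal F$. We assume it for the rest of this section. The letters $C,c$ denote positive friction-independent constants, determined by $\underline m,\overline m,K$ and the data in Definition 4.2. We say that a solution is in $\mathcal O_r$ if its component $(e,v)$ is. Since $\mathcal O_r$ is convex and $H(0,0)=0$, we have $|H|\le\Lambda(|e|+|v|)$ on it.

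Define
$$\begin{aligned}Q(e,v,a)&:=|a|_M^2+2\varepsilon a^\top Mv+|v|_S^2+2v^\top Ke+\varepsilon|e|_K^2\\&\phantom{:}=|a+\varepsilon v|_M^2+\varepsilon|e+v/\varepsilon|_K^2+v^\top(S-\varepsilon^2M-K/\varepsilon)v .\end{aligned}\tag{9}$$
By (7), $Q\asymp|e|^2+|v|^2+|a|^2$. Our Lyapunov function is
$$V(x):=\min_{f\in\Phi(v)}Q\big(e,v,M^{-1}(\sigma-H(e,v)-f)\big).$$
Along a solution in $\mathcal O_r$, write $V(t)$ for $V(x(t))$. Using the minimizing force for the first inequality and the actual force for the second, we get
$$|x(t)|_{\mathcal A}^2\le CV(t)\ \text{ for all }t,\qquad V(t)\le Q(e(t),v(t),\dot v(t))\ \text{ for a.e. }t.\tag{10}$$

**Lemma 4.3 (Dissipation).** *If a solution is in $\mathcal O_r$ on $[s,t]$, then*
$$V(t)+c_0\int_s^t(|\dot v|^2+|v|^2)\le V(s)+C_1\|u\|^2(t-s),\qquad C_1:=\frac{1+\varepsilon^2}{c_0}.\tag{11}$$

**Proof.** Consider first a regularized solution in $\mathcal O_r$. Both $f$ and $a:=\dot v$ are Lipschitz, and a.e.
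$$M\dot a+\dot Ma+Da+Pv+Ke+\dot f=u .$$
Differentiating the first line of (9) and inserting this equation gives
$$\tfrac{d}{dt}Q=-2\Delta(a,v)+2(a+\varepsilon v)\cdot(u-\dot f).$$

Since $\Pi$ is monotone, $a\cdot\dot f\ge0$. By (6), for each fixed $t_0$ the function $t'\mapsto(v-\lambda f)(t_0)\cdot f(t')$ is maximal at $t'=t_0$. Hence $v\cdot\dot f=\lambda f\cdot\dot f$ a.e. With (8) and Young's inequality, we find
$$\tfrac d{dt}\big(Q+\varepsilon\lambda|f|^2\big)\le-c_0(|a|^2+|v|^2)+C_1|u|^2 .\tag{12}$$

Now let $f_s\in\Phi(v(s))$ attain the minimum in $V(s)$. Start the regularized system at $(e(s),\,v(s)+\lambda f_s,\,\sigma(s))$. By Lemma 4.1, it stays in $\mathcal O_r$ on $[s,t]$ for small $\lambda$. By (6), its initial friction force is $f_s$, so its initial value of $Q$ tends to $V(s)$.

By (6) and closedness of the graph of $\Phi$, every limit point of $f^\lambda(t)$ lies in $\Phi(v(t))$. The lower limit of the final values of $Q$ is therefore at least $V(t)$. Integrate (12) and let $\lambda\to0$. Weak lower semicontinuity of the $L^2$ norm yields (11). ∎

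### 4.3. Bounds on solutions

The function $V$ can be of order $F^2$ arbitrarily close to $\mathcal A$. The next lemma shows that such values disappear after a short time.

**Lemma 4.4 (Initial layer).** *There is $C_0\ge1$, depending only on $\underline m$ and $\overline m$, with the following property. Let $f^*\in\mathcal F$ and*
$$d\ge|e(0)|+|v(0)|+\big(|\sigma(0)-f^*|+\|u\|\big)/\Lambda .$$
*For $t\le1/\Lambda$, and as long as the solution stays in $\mathcal O_r$,*
$$|e|+|v|+|\sigma-f^*|/\Lambda\le C_0d .$$
*If it stays in $\mathcal O_r$ on all of $[0,1/\Lambda]$, then $|\dot v|\le C_0\Lambda d$ on a subset of positive measure.*

**Proof.** In this proof, constants depend only on $\underline m$ and $\overline m$. Let $\varphi(v):=\max_{g\in\mathcal F}g\cdot v$, and set
$$\psi:=\varphi(v)-f^*\cdot v=(f-f^*)\cdot v\ge0,\qquad E:=|e|^2+|v|_M^2+|\sigma-f^*|^2/\Lambda^2 .$$
From (2) and (7) we get $\dot E+2\psi\le C\Lambda(E+d^2)$. For $t\le1/\Lambda$, Gronwall's inequality gives $E(t)\le Cd^2$ and $\int_0^t\psi\le Cd^2$.

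The nonnegative function $t'\mapsto\varphi(v(t'))-f(t)\cdot v(t')$ vanishes at $t'=t$. Therefore $\dot\psi=(f-f^*)\cdot\dot v$ a.e., and
$$|\dot v|_M^2+\dot\psi=\dot v\cdot(\sigma-f^*-H)\le\tfrac12|\dot v|_M^2+C\Lambda^2d^2 .$$
Multiply by $t$ and integrate by parts. This gives $\int_0^{1/\Lambda}t|\dot v|^2dt\le Cd^2$. Since $\int_0^{1/\Lambda}t\,dt=1/(2\Lambda^2)$, the last claim follows. ∎

The faster rate for polytopes rests on a geometric fact. It is a continuous-time relative of the boundedness of products of affine projections [9], and its proof resembles the confinement argument of Nekhoroshev [11].

**Lemma 4.5 (Confinement).** *For each finite family of unit vectors $b_j\in\mathbb R^n$ there is $C_*$ with the following property. If $\delta>0$, $p:[0,T]\to\mathbb R^n$ is absolutely continuous, and*
$$\dot p(t)\in\operatorname{span}\{b_j:\ |b_j\cdot p(t)|\le\delta\}\quad\text{a.e.},$$
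*then $|p(t)-p(0)|\le C_*\delta$ for all $t\in[0,T]$.*

**Proof.** By scaling, let $\delta=1$. We use induction on the dimension of $\Sigma:=\operatorname{span}\{b_j\}$. Dimension zero is trivial. Projecting $p$ onto $\Sigma$ changes neither the hypothesis nor the increments of $p$, so assume $p(t)\in\Sigma$.

Let $C'$ be a valid constant for all subfamilies that do not span $\Sigma$. There is $R$ such that, for every $y\in\Sigma$ with $|y|\ge R$, the subfamily $\{b_j:|b_j\cdot y|\le C'+2\}$ does not span $\Sigma$.

If $|p|<R$ throughout, we are done. Otherwise, let $t_0$ be the first time with $|p(t_0)|\ge R$. Up to that time, $|p(t)-p(0)|\le2R$.

After $t_0$, and as long as $|p(t)-p(t_0)|\le C'+1$, only vectors of the subfamily associated with $y=p(t_0)$ can satisfy $|b_j\cdot p(t)|\le1$. The induction hypothesis then gives $|p(t)-p(t_0)|\le C'$. By continuity, this bound persists up to $T$. Take $C_*=2R+C'$. ∎

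**Lemma 4.6 (Displacement under polyhedral friction).** *Let $\mathcal F$ be a polytope, and let a solution be in $\mathcal O_r$ on $I=[s,s+T]$. Suppose that $\delta>0$, $\|u\|\le\delta$ and $\int_I(|\dot v|^2+|v|^2)\le\delta^2$. Then $|e(t)-e(s)|\le C\delta$ on $I$, with $C$ independent of $T$.*

**Proof.** Let $G$ be the set of $t\in[s+1,s+T-1]$ at which (2) holds and $|\dot v(t)|\le\delta$. By Chebyshev's inequality, $I\setminus G$ has measure at most $3$. Hence $\int_{I\setminus G}|v|\le2\delta$.

The function $y:=\sigma-H(e,v)=M\dot v+f$ satisfies $\dot y=-Ke+u-Pv-D\dot v$. On subintervals of $I$ of length at most one, the integrals of $|v|$ and $|\dot v|$ are at most $\delta$. For $t\in G$ and $|t'-t|\le1$, it follows that
$$y(t')=y(t)-(t'-t)Ke(t)+O(\delta),\qquad f(t)=y(t)+O(\delta).$$
The averages $f_\pm:=\int_0^1f(t\pm\theta)\,d\theta$ belong to $\mathcal F$, and therefore satisfy
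$$\mathcal F\ni f_\pm=f(t)\mp\tfrac12Ke(t)+O(\delta).$$

Call $j$ active if $\mathsf n_j\cdot f(t)=\beta_j$. For active $j$ we have $\mathsf n_j\cdot(f_\pm-f(t))\le0$ for both signs, so $|\mathsf n_j\cdot Ke(t)|\le C\delta$. Moreover, $v(t)$ lies in the normal cone at $f(t)$, which is generated by the active $\mathsf n_j$.

Set $\tilde e(t):=e(s)+\int_s^t\mathbf 1_Gv$, so that $|\tilde e-e|\le2\delta$. The curve $p:=K^{1/2}\tilde e$ satisfies the hypothesis of Lemma 4.5, with $b_j=K^{1/2}\mathsf n_j/|K^{1/2}\mathsf n_j|$ and with $C\delta$ in place of $\delta$. The claim follows. ∎

## 5. Proof of Theorem 2.2

Both main theorems are derived from the following statement.

**Proposition 5.1 (Decay of dissipative loops).** *Let the loop be dissipative on $\mathcal O_r$, and let $\ell$ be admissible. There are friction-independent $C,c>0$ such that every solution satisfies (3) as long as it stays in $\mathcal O_r$. Consequently, there is a friction-independent $\delta>0$ such that (3) holds for all $t>0$ whenever $|x(0)|_{\mathcal A}+\gamma_\ell(\|u\|)<\delta$. If $r=\infty$, then $\delta=\infty$.*

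**Proof.** All times below belong to an initial interval on which the solution is in $\mathcal O_r$. Write $\nu:=\|u\|$. For $\rho>0$, put
$$T=T(\rho):=T_0(1+F/\rho),$$
where $T_0\ge2$ is chosen in Step 1.

*Step 1: a large value of $V$ forces dissipation.* We claim that there are $\eta\in(0,1)$ and $T_0$ with the following property. If $\nu\le\eta\rho$ and $\rho^2/2\le V\le5\rho^2$ on $I=[s,s+T]$, then
$$J:=\int_I(|\dot v|^2+|v|^2)\ge\eta^2\rho^2T^{1-\ell}.\tag{13}$$

Suppose that (13) fails. Then $|e(t)-e(s)|\le C\eta\rho$ on $I$. This follows from the Cauchy–Schwarz inequality if $\ell=2$, and from Lemma 4.6 with $\delta=\eta\rho$ if $\ell=1$.

There is also $t'\in I$ at which the second inequality in (10) holds and $|\dot v|^2+|v|^2\le\eta^2\rho^2$. Since $V(t')\ge\rho^2/2$, we obtain $|Ke(t')|\ge c_1\rho$ for all small $\eta$, where $c_1>0$ does not depend on $\eta$. Integrating $\dot\sigma=-Ke+u$ gives, for a fixed small $\eta$,
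$$|\sigma(s+T)-\sigma(s)|\ge T(c_1\rho-C\eta\rho-\nu)\ge\tfrac12c_1T_0(\rho+F).$$
On the other hand, (10) gives $|\sigma|\le F+C\rho$ on $I$. For large $T_0$, this is a contradiction.

*Step 2: the time needed to pass one level.* Set
$$b:=\tfrac12\min\{1,c_0\}\,\eta^2\rho^2T^{1-\ell}\le\rho^2/2 .$$
We have $T^\ell\le C(1+(F/\rho)^\ell)$. Hence there is $C_2$ such that every $\rho>\gamma:=C_2\gamma_\ell(\nu)$ satisfies $\nu\le\eta\rho$ and $C_1\nu^2T\le b$.

Fix such a $\rho$, and let $V(s)\le4\rho^2$. By (11), $V\le V(s)+b\le5\rho^2$ on $[s,s+T]$. If $V<\rho^2/2$ somewhere on this interval, then (11) gives $V(s+T)\le\rho^2$. Otherwise (13) holds, and (11) gives $V(s+T)\le V(s)-2b+b$. In both cases,
$$V(s+T)\le\max\{\rho^2,\ V(s)-b\}.$$

Iterating this bound has two consequences. First, $V\le5\rho^2$ at all times after $s$. Second, $V\le\rho^2$ after $\lceil3\rho^2/b\rceil\le CT^{\ell-1}$ steps, that is, after a time of at most $C(1+(F/\rho)^\ell)$.

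*Step 3: summation over the levels.* Apply Lemma 4.4 with $f^*=\Pi(\sigma(0))$. It gives $|x(t)|_{\mathcal A}\le C(|x(0)|_{\mathcal A}+\nu)$ for $t\le1/\Lambda$, which is (3) for these times. Together with (10), it also gives a time $t_1\le1/\Lambda\le1$ with
$$\rho_0:=\sqrt{V(t_1)}\le C(|x(0)|_{\mathcal A}+\nu).$$

Let $\rho>\gamma$, and let $k\ge0$ be the least integer with $\rho_0\le2^{k+1}\rho$. Apply Step 2 successively at the levels $2^k\rho,\dots,2\rho,\rho$. Summing the passage times, we find that $V(t)\le5\rho^2$ whenever
$$t-t_1\ge C_3\big(\log^+(\rho_0/\rho)+(F/\rho)^\ell\big).$$
For $t\ge2$, this condition holds for every
$$\rho>\max\{\gamma,\ \rho_0\mathrm e^{-t/(4C_3)},\ F(4C_3/t)^{1/\ell}\}.$$
Step 2 also gives $V(t)\le5\max\{\gamma,\rho_0\}^2$ for all $t\ge t_1$. Combining the two bounds,
$$\sqrt{V(t)}\le C\big(\rho_0\mathrm e^{-ct}+\min\{\rho_0,Ft^{-1/\ell}\}+\gamma\big),\qquad t\ge t_1 .$$
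By (10) and the bound on $\rho_0$, this proves (3).

*Step 4: invariance.* We may assume that $C\ge1$ in (3). If $|x(0)|_{\mathcal A}+\gamma_\ell(\nu)<\delta:=r/(2C)$, the solution starts in $\mathcal O_r$. By (3), it remains bounded and cannot reach the boundary of $\mathcal O_r$. By Lemma 4.1, it exists for all times. ∎

**Proof of Theorem 2.2.** Take $\varepsilon$ from (4), and set $S:=P_0+\varepsilon D_0$. At $e=v=0$, the matrix $\dot M$ and the mixed term in (8) vanish, so $\Delta$ is positive definite by (4). Moreover,
$$S-\varepsilon^2M_0-K/\varepsilon=\varepsilon(D_0-\varepsilon M_0)+(P_0-K/\varepsilon)\succ0 .$$
By continuity, the loop is dissipative on $\mathcal O_r$ for some $r>0$. If $M$ is constant and $h$ is affine, all these matrices are constant, and we may take $r=\infty$. Proposition 5.1 completes the proof. ∎

## 6. Proof of Theorem 2.3

Fix $\theta>0$ with $\theta\overline mI\preceq\frac12\bar K_d$, and put
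$$\varepsilon:=\theta\kappa,\qquad S:=\kappa\bar K_p+\theta\kappa^2\bar K_d,\qquad\Lambda:=\kappa(1+|\bar K_p|+|\bar K_d|+|\bar K|).$$

*Step 1: bounds that do not depend on the radius.* We have
$$S-\varepsilon^2M-K/\varepsilon=\theta\kappa^2(\bar K_d-\theta M)+\kappa\bar K_p-\bar K/\theta .$$
For large $\kappa$, the eigenvalues of this matrix are $\asymp\kappa^2$. By (9),
$$Q\asymp|a|^2+\kappa^2|v|^2+\kappa^2|e|^2,\tag{14}$$
with constants independent of $\kappa$ and of the state.

*Step 2: dissipativity.* Let $r<\infty$. On $\mathcal O_r$, uniformly in $|q^*|\le R$,
$$D=\kappa\bar K_d+O(1),\qquad P=\kappa\bar K_p+O(1),\qquad\dot M=O(1),$$
where the error terms depend on $r$ and $R$ but not on $\kappa$.

For large $\kappa$, the first term of $\Delta(a,y)$ is at least $c\kappa|a|^2$, and the last is at least $c\kappa^2|y|^2$. The mixed term is $O(\kappa)|a||y|$, because the leading terms of $P+\varepsilon D^\top$ cancel against $S$. Since $\kappa^2=o(\kappa\cdot\kappa^2)$, the mixed term is absorbed by the other two. So (7) and (8) hold on $\mathcal O_r$ for all $\kappa\ge\kappa_1(r,R)$.

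If $M$ is constant and $h$ has a bounded derivative, the error terms are bounded globally. The loop is then dissipative on $\mathcal O_\infty$ for large $\kappa$, and Proposition 5.1 gives the last assertion of the theorem.

*Step 3: invariance.* Consider initial data as in the theorem, with $u=0$. For large $\kappa$, we have $|\sigma(0)|/\Lambda\le R+1$. Lemma 4.4 then applies with $f^*=0$ and $d=3R+1$.

Suppose that $\kappa\ge\kappa_1(r,R)$. While the solution stays in $\mathcal O_r$, Lemma 4.4 gives $|e|+|v|\le C_0d$ for $t\le1/\Lambda$. By (10) and (14), it also gives a time $t_1\le1/\Lambda$ with $V(t_1)\le C\kappa^2d^2$. After $t_1$, the function $V$ is nonincreasing by Lemma 4.3. Using (14) again, we conclude that
$$|e(t)|+|v(t)|\le C_4d$$
as long as the solution is in $\mathcal O_r$. Here $C_4\ge C_0$ does not depend on $r$, $\kappa$ or $\mathcal F$.

Now fix $r:=2C_4d$, and then choose $\kappa_0\ge\kappa_1(r,R)$ large enough for the preceding steps. Neither choice involves $\mathcal F$. The solution cannot leave $\mathcal O_r$, and $\sigma$ grows at most linearly. So the solution exists for all times.

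Proposition 5.1 gives (3) for this solution. It also gives (3) for all solutions starting near $\mathcal A$, so $\mathcal A$ is asymptotically stable. ∎

## 7. Conclusion and perspectives

Linear PID control regulates coupled mechanical systems with Coulomb friction, under gain conditions that do not involve the friction. The friction set determines the speed of convergence. The guaranteed rate is $t^{-1/2}$ in general and $t^{-1}$ for polytopes, and neither exponent can be improved.

Two questions remain open. For general matrix gains, there is a gap between the sufficient condition (4) and the necessary condition (5); we have closed it only in the cases listed in Proposition 3.1. Also, our friction set is fixed. Friction that depends on the configuration or on contact forces, or that drops discontinuously at breakaway, is not covered.
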